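\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Exact purity and parity oscillations\\ in the Haldane--Shastry spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain an exact formula for the second R\'enyi entropy of an arbitrary set of spins in the ground state of the Haldane--Shastry chain. The purity of the set is the mean of $2^{-N}$, where $N$ counts the pairs that leave the set in a random perfect matching with inverse square weights. From this formula we derive a two-term asymptotic expansion for any finite union of long intervals, uniformly in the length of the ring. The first term is the one predicted by conformal field theory. The second has the oscillating form, with exponent $1/2$, conjectured for this Luttinger liquid by Calabrese, Campostrini, Essler, and Nienhuis. Its non-universal amplitude is shown to exist and to be nonnegative; we do not prove that it is strictly positive.
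\end{abstract}

\section{Introduction}
Let $L$ be even, and consider $L$ spins $\frac12$ on a ring with the Haldane--Shastry Hamiltonian
\[
\mathcal H=\sum_{x<y}\frac{\mathbf S_x\cdot\mathbf S_y}{d(y-x)^2},\qquad
d(r)=\frac L\pi\Big|\sin\frac{\pi r}{L}\Big|.
\]
Up to normalization, its ground state is \cite{H,S,CS}
\begin{equation}\label{psi}
\psi(s)=\mathbf 1_{\sum_x s_x=0}\prod_{x\ \rm even}s_x\prod_{x<y}
\Big(2\sin\frac{\theta_y-\theta_x}{2}\Big)^{s_xs_y/2},\qquad s\in\{\pm1\}^L,
\end{equation}
where the angles $\theta_x$ increase in steps of $2\pi/L$. For a set of sites $A$, let $\rho_A$ be the reduced density matrix of this state. We study the purity $\Tr\rho_A^2$, or equivalently the R\'enyi entropy $S_2(A)=-\ln\Tr\rho_A^2$.

The chain is interacting and critical. It is described by a Luttinger liquid with central charge $1$ and Luttinger parameter $K=\frac12$. For an interval of $\ell$ sites in a Luttinger liquid at half filling, Calabrese, Campostrini, Essler, and Nienhuis \cite{CCEN} conjectured that the entropies $S_\alpha=\frac1{1-\alpha}\ln\Tr\rho_A^\alpha$ behave as
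\begin{equation}\label{conj}
S_\alpha=\frac16\Big(1+\frac1\alpha\Big)\ln d(\ell)+c_\alpha
+(-1)^\ell f_\alpha F_\alpha(\ell/L)\,d(\ell)^{-2K/\alpha}+\cdots .
\end{equation}
Here $c_\alpha$ and $f_\alpha$ depend on the model, and $F_\alpha$ is a universal function, which they found numerically to be nearly constant for even $L$. The first two terms are the Calabrese--Cardy formula \cite{CC}. The third, unlike the logarithm, detects the interaction through its exponent.

For two intervals with endpoints $c_1<c_2<c_3<c_4$, write $d_{ij}=d(c_j-c_i)$. Furukawa, Pasquier, and Shiraishi \cite{FPS} (see also \cite{CCT}) predicted that
\begin{equation}\label{FPS}
\Tr\rho_A^2\sim \mathrm{const}\cdot\Big(\frac{d_{13}d_{24}}{d_{12}d_{23}d_{34}d_{14}}\Big)^{1/4}\mathcal F_2,
\end{equation}
where $\mathcal F_2$ is a ratio of theta functions determined by $K$ and the cross ratio of the endpoints. It reduces to $1$ for $K=\frac12$.

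\subsection{Earlier work}
The XX chain, for which $K=1$, is equivalent to free fermions, and the entropies of an interval are expressed through Toeplitz determinants. In this case the leading terms of (\ref{conj}) were found by Jin and Korepin \cite{JK}. The oscillations were derived in \cite{CCEN,CE} from the generalized Fisher--Hartwig formula, for which see \cite{DIK}. The open XX chain is treated in the recent paper \cite{T}. For interacting chains, the oscillating term of (\ref{conj}) and formula (\ref{FPS}) rest on field theory \cite{CarC,CCT} and on numerics \cite{CCEN,XA,FPS,ATC}. We know of no proof of either for an interacting spin chain.

For the state (\ref{psi}), Cirac and Sierra \cite{CS} computed $S_2$ by Monte Carlo simulation and observed the oscillations. The two-point function of this state is due to Gebhard and Vollhardt \cite{GV}. Nielsen, Cirac, and Sierra \cite{NCS} derived linear equations for the higher correlations. St\'ephan and Pollmann \cite{SP} expressed all correlations of the $z$-components as products of two Pfaffians. The purity involves all three components, and we will start by extending their formula to this setting.

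\subsection{Statement of results}
Our first result allows arbitrary angles $-\pi<\theta_1<\dots<\theta_L<\pi$ in (\ref{psi}), so that it also covers the inhomogeneous chains of \cite{CS}. Let $\cM$ be a random perfect matching of the $L$ sites, with probability proportional to
\begin{equation}\label{law}
\prod_{\{x,y\}\in\cM}\Big(2\sin\frac{\theta_y-\theta_x}{2}\Big)^{-2}.
\end{equation}
Let $N_A$ be the number of pairs of $\cM$ that have exactly one site in $A$.

\begin{theorem}\label{thm1}
For every even $L$, every choice of the angles, and every set of sites $A$,
\begin{equation}\label{exact}
\Tr\rho_A^2=\mathbb E\,2^{-N_A}.
\end{equation}
\end{theorem}

\begin{remark}
A product of singlets along a fixed matching has purity $2^{-N_A}$, a fact which underlies the theory of random singlet phases \cite{RM,FCM}. By (\ref{exact}), all purities of the single state $\psi$ are averages of the purities of such products.
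\end{remark}

We return to equally spaced angles. Let $\cC$ be a set of $2m$ integers $c_1<\dots<c_{2m}<c_1+L$, called \emph{cuts}, and let $A$ be the union of the intervals $\{c_{2i-1},\dots,c_{2i}-1\}$, taken modulo $L$. Set
\[
\Pi(\cC)=\prod_{i<j}d_{ij}^{(-1)^{i+j}/4},\qquad \Pi(\emptyset)=1.
\]
We write $\cC_{ij}$ for the set $\cC\setminus\{c_i,c_j\}$, numbered consecutively.

\begin{theorem}\label{thm2}
There exist constants $b>0$ and $f\ge0$ with the following property. Let $m\ge1$, $B\ge1$, $\ep>0$, and suppose that the distance along the ring between any two cuts lies in $[n,Bn]$. Then, as $n\to\infty$,
\begin{equation}\label{main}
\Tr\rho_A^2=b^m\,\Pi(\cC)\bigg(1+f\sum_{i<j}(-1)^{c_j-c_i}\,d_{ij}^{-3/4}\,
\frac{\Pi(\cC_{ij})}{\Pi(\cC)}+O(n^{-3/4+\ep})\bigg).
\end{equation}
The implied constant depends only on $m$, $B$, and $\ep$. In particular, it does not depend on $L$.
\end{theorem}

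Each term of the sum in (\ref{main}) is of order $n^{-1/2}$. For one interval we obtain, uniformly in $1\le\ell\le L/2$,
\begin{equation}\label{one}
S_2=\frac14\ln d(\ell)-\ln b-(-1)^\ell f\,d(\ell)^{-1/2}+O(\ell^{-3/4+\ep}).
\end{equation}
This is (\ref{conj}) for $\alpha=2$ and $K=\frac12$, with a constant function $F_2$. For two intervals $A_1$, $A_2$ we obtain (\ref{FPS}), and the mutual information has the universal limit
\[
S_2(A_1)+S_2(A_2)-S_2(A_1\cup A_2)=\frac14\ln\frac{d_{13}d_{24}}{d_{14}d_{23}}+O(n^{-1/2}).
\]
By uniformity, these formulas also hold for the infinite chain, with $d(r)=|r|$.

\begin{remark}
The constants $b$ and $f$ are constructed in Section \ref{sec5} as limits of explicit finite sums of integrals. We have no closed form for them, and we do not prove that $f\ne0$. For the infinite chain, Theorem \ref{thm1} and Proposition \ref{corr} give
\[
\ell^{1/4}\Tr\rho_A^2\approx0.500,\ 0.607,\ 0.533,\ 0.596\qquad\text{for }\ell=1,2,3,4 .
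\]
These values suggest $b\approx0.57$ and $f\approx0.10$. Our method is specific to the R\'enyi index $2$.
\end{remark}

\subsubsection*{Outline of the paper}
In Section \ref{sec2}, we compute the expectation of every product of Pauli matrices and prove Theorem \ref{thm1}. In Section \ref{sec3}, we find the correlation functions of $\cM$ by inverting a Toeplitz matrix. They show that the long pairs of $\cM$ form approximately a Poisson process. In Section \ref{sec4}, we expand around this process and bound the expansion. In Section \ref{sec5}, we show that the main terms factorize over the cuts, which gives Theorem \ref{thm2}.

\section{Pauli correlations and the exact formula}\label{sec2}
Define the antisymmetric matrix $Q$ by
\[
Q_{xy}=\Big(2\sin\frac{\theta_y-\theta_x}2\Big)^{-1},\quad x\ne y,\qquad Q_{xx}=0,
\]
and let $Q_X$ be its principal submatrix indexed by $X$. We will use the representation
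\begin{equation}\label{tan}
Q_{xy}=\frac{v_xv_y}{\tau_y-\tau_x},\qquad \tau_x=\tan\frac{\theta_x}2,\qquad v_x=\frac1{\sqrt2\cos(\theta_x/2)}.
\end{equation}
The two identities below are known bosonization formulas, cf.\ \cite{DSZ}. We include their short proofs.

\begin{lemma}\label{bos}
Let $S\subset X$ be sets of sites, and put
\[
Z(X;S)=\sum_{\substack{s\in\{\pm1\}^X\\ \sum s_x=0}}\ \prod_{x\in S}s_x\prod_{\substack{x,y\in X\\x<y}}Q_{xy}^{-s_xs_y}.
\]
Then
\begin{align}
Z(X;S)^2&=2^{|X|}\det Q_S\,\det Q_{X\setminus S},\label{b1}\\
\det Q_X&=\sum_{M}\prod_{\{x,y\}\in M}Q_{xy}^2,\label{b2}
\end{align}
where $M$ runs over the perfect matchings of $X$.
\end{lemma}

\begin{proof}
For odd $|X|$ all these quantities vanish, so let $|X|$ be even. If $\sum s_x=0$, then
\[
\Pf\Big(\frac{\mathbf 1_{s_x\ne s_y}}{\tau_y-\tau_x}\Big)_{x,y\in X}=\prod_{x<y}(\tau_y-\tau_x)^{s_xs_y}.
\]
Indeed, both sides are antisymmetric under permutations of the pairs $(\tau_x,s_x)$, and when all the positive spins come first this is Cauchy's determinant formula. If $\sum s_x\neq0$, the Pfaffian is zero. By (\ref{tan}), it follows that
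\[
Z(X;S)=\sum_{s\in\{\pm1\}^X}\prod_{x\in S}s_x\,\Pf\big(Q_{xy}\mathbf 1_{s_x\neq s_y}\big).
\]
Expand the Pfaffian over perfect matchings and sum over $s$. A pair contributes the factor $2$, $0$, or $-2$ if it has $0$, $1$, or $2$ sites in $S$, respectively. Hence $Z(X;S)=\pm2^{|X|/2}\Pf Q_S\,\Pf Q_{X\setminus S}$, where a Pfaffian of odd order is zero. This proves (\ref{b1}).

For (\ref{b2}) we may take $v_x=1$. Expand the determinant over the cycles of permutations. The sum over all cycles on a given set of at least three points is zero. To see this, fix the cyclic order of all the points but one, $\tau$, and insert $\tau$ between consecutive points $\tau'$, $\tau''$. This multiplies the weight of the cycle by
\[
\frac{\tau''-\tau'}{(\tau-\tau')(\tau''-\tau)}=\frac1{\tau-\tau'}-\frac1{\tau-\tau''},
\]
and the sum over the place of insertion telescopes to zero. Only transpositions remain, and each contributes $-Q_{xy}Q_{yx}=Q_{xy}^2$.
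\end{proof}

Let $\sigma^0=I$, and let $\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices. Write $\br{P}=(\psi,P\psi)/(\psi,\psi)$.

\begin{proposition}\label{pauli}
Let $P=\sigma^{a_1}\otimes\dots\otimes\sigma^{a_L}$ and $S_a=\{x:a_x=a\}$. Then
\begin{equation}\label{four}
\br P^2=\frac{\det Q_{S_0}\det Q_{S_1}\det Q_{S_2}\det Q_{S_3}}{\det Q}.
\end{equation}
\end{proposition}

\begin{proof}
Let $X=S_1\cup S_2$ and $Y=S_0\cup S_3$. The operator $P$ maps the basis vector $s$ to $i^{|S_2|}\prod_{x\in S_2\cup S_3}s_x$ times the basis vector $s'$ obtained by reversing the spins in $X$. The product $\psi(s)\psi(s')$ vanishes unless the spins sum to zero on both $X$ and $Y$. In that case the factors with one site in $X$ and one in $Y$ cancel, and
\[
\psi(s)\psi(s')=\pm\prod_{x<y\ {\rm in}\ X}Q_{xy}^{-s_xs_y}\prod_{x<y\ {\rm in}\ Y}Q_{xy}^{-s_xs_y},
\]
with a sign independent of $s$. Therefore $|(\psi,P\psi)|=|Z(X;S_2)Z(Y;S_3)|$. For $P=I$, this gives $(\psi,\psi)^2=2^L\det Q$ by (\ref{b1}). Since $\br P$ is real, (\ref{four}) follows from (\ref{b1}).
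\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Products of Pauli matrices form an orthogonal basis of the space of matrices, so that
\[
\Tr\rho_A^2=2^{-|A|}\sum_{P:\ S_1\cup S_2\cup S_3\subset A}\br P^2 .
\]
Substitute (\ref{four}) and expand the four determinants by (\ref{b2}). We get a sum over perfect matchings of all the sites, with probabilities given by (\ref{law}), in which each pair carries a label $0$, $1$, $2$, or $3$. A pair contained in $A$ can carry any label, and every other pair carries the label $0$. The number of pairs contained in $A$ is $(|A|-N_A)/2$. Thus
\[
\Tr\rho_A^2=2^{-|A|}\,\mathbb E\,4^{(|A|-N_A)/2}=\mathbb E\,2^{-N_A}.\qedhere
\]
\end{proof}

\section{Correlation functions of the random matching}\label{sec3}
From now on the angles are equally spaced, $L\geq4$, and the sites are numbered $0,\dots,L-1$. Set
\[
G(r)=\frac4\pi\sum_{\substack{0<j<L\\ j\ \rm odd}}\frac{\sin(\pi jr/L)}j,\qquad E(r)=G(r)-1\quad(0\le r<L).
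\]
Then $E(0)=-1$ and $E(L-r)=E(r)$. The function $G$ also appears in \cite{SP}.

\begin{proposition}\label{corr}
Let $\{x_i,y_i\}$, $i=1,\dots,k$, be disjoint pairs with union $S$. The probability that all of them belong to $\cM$ is
\begin{equation}\label{rho}
\prod_{i=1}^k\frac1{4d(y_i-x_i)^2}\cdot\det\big(G(y-x)\big)_{x,y\in S}.
\end{equation}
Moreover, for $1\le r\le L/2$,
\begin{equation}\label{Eas}
E(r)=(-1)^{r+1}\frac{2}{\pi^2d(r)}+O(r^{-3}),\qquad
\frac{E_\infty(r)}{E(r)}=1+O\Big(\frac{r^2}{L^2}\Big),
\end{equation}
where $E_\infty(r)=\lim_{L\to\infty}E(r)$.
\end{proposition}

\begin{proof}
Rescale $Q$ so that $Q_{xy}=\pi/(L\sin(\pi(y-x)/L))$. By (\ref{b2}) and Jacobi's formula for complementary minors, the probability equals $\prod_i Q_{x_iy_i}^2\cdot\det (Q^{-1})_S$. For odd $j$ with $0<j<2L$,
\[
\sum_{r=1}^{L-1}\frac{\sin(\pi jr/L)}{\sin(\pi r/L)}=L-j,\qquad
\sum_{r=1}^{L-1}\frac{\cos(\pi jr/L)}{\sin(\pi r/L)}=0.
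\]
The first identity follows by induction on $j$, and the second from the symmetry $r\mapsto L-r$. Hence $(e^{i\pi jy/L})_y$ is an eigenvector of $Q$ with eigenvalue $i\pi(1-j/L)$. Fourier inversion gives $(Q^{-1})_{xy}=\frac12(-1)^{x+y}G(y-x)$, and (\ref{rho}) follows.

Let $\phi=\pi r/L\in(0,\pi)$. The sum of $\frac4{\pi j}\sin j\phi$ over all odd $j>0$ is $1$. In the tail $j>L$, write $1/j=\int_0^\infty e^{-jt}dt$ and sum the geometric series. We obtain
\begin{align*}
E(r)&=(-1)^{r+1}\frac2\pi\int_0^\infty e^{-Lt}\frac{\cosh t\,\sin\phi}{\sinh^2t+\sin^2\phi}\,dt\\
&=(-1)^{r+1}\frac2\pi\int_0^\infty e^{-u}\arctan\frac{L\sinh(u/L)}{\pi d(r)}\,du .
\end{align*}
The first estimate in (\ref{Eas}) follows from $\arctan z=z+O(z^3)$. The limit $E_\infty$ is the last integral with $\arctan(u/\pi r)$ in the integrand. Thus $|E(r)|\ge|E_\infty(r)|\geq c/r$ with $c>0$. Since $\arctan$ is Lipschitz, $|E(r)-E_\infty(r)|=O(r/L^2)$, which gives the second estimate.
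\end{proof}

\subsection{A series for the purity}
It is convenient to replace the site $x$ by the \emph{cell} $[x,x+1)$ in $\T=\mathbb R/L\mathbb Z$. Then $A$ becomes a union of arcs whose ends are the cuts. We write $|\xi-\eta|$ for the distance in $\T$.

A \emph{bond} is an unordered pair $e=\{\xi,\eta\}$ of points of $\T$, exactly one of which lies in $A$. On the set $\Om$ of bonds, define the measure
\[
d\mu=\frac{d\xi\,d\eta}{8\,d(\lfloor\eta\rfloor-\lfloor\xi\rfloor)^2}.
\]
For a set $S$ of points $0\le\xi_1<\dots<\xi_{2k}<L$, let
\[
p(S)=\Pf\big(G(\lfloor\xi_j\rfloor-\lfloor\xi_i\rfloor)\big)_{i,j=1}^{2k}.
\]
This vanishes if two of the points lie in the same cell. Write $2^{-N_A}$ as the product of $1-\frac12\mathbf 1_{\{x,y\}\in\cM}$ over $x\in A$, $y\notin A$, and multiply out. Theorem \ref{thm1} and (\ref{rho}) give
\begin{equation}\label{series}
\Tr\rho_A^2=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\Om^k}p(S)^2\,d\mu(e_1)\cdots d\mu(e_k),
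\end{equation}
where $S$ is the set of endpoints of $e_1,\dots,e_k$. If $E$ were zero, we would have $p=1$, and the series would equal $e^{-\mu(\Om)}$.

\subsection{Estimates for the measure $\mu$}
We now assume the hypothesis of Theorem \ref{thm2}, so that $L\ge2n$. Constants $C$ may depend on $m$, $B$, and on fixed auxiliary parameters, but not on $n$, $L$, or $\cC$. Write
\[
\br\xi=1+\dist(\xi,\cC),\qquad \br e=1+|\xi-\eta|\quad\text{for }e=\{\xi,\eta\}.
\]
The shorter arc between the endpoints of a bond contains a cut, so $\br e\ge\max(\br\xi,\br\eta)$. The density of $\mu$ is at most $C\br e^{-2}$. Integrating over one endpoint, we find that for $0\le\theta<1$ and $F\geq0$,
\begin{equation}\label{onept}
\int_\Om\br e^\theta\big(F(\xi)+F(\eta)\big)\,d\mu\le C\int_\T\br\xi^{\theta-1}F(\xi)\,d\xi .
\end{equation}
For $U\subset\T$, let $\partial U$ denote the set of bonds with exactly one endpoint in $U$. Let $\Lambda(\cC)=\mu(\Om)$, and let $\gamma$ be Euler's constant.

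\begin{lemma}\label{mass}
We have
\begin{equation}\label{Lam}
\Lambda(\cC)=-\ln\Pi(\cC)+\frac{m(1+\gamma)}4+O(n^{-1}).
\end{equation}
If $I_{ij}$ is the arc from $c_i$ to $c_j$, then
\begin{equation}\label{Iij}
e^{2\mu(\partial I_{ij})}=e^{(1+\gamma)/2}\,d_{ij}^{1/4}\,\frac{\Pi(\cC_{ij})}{\Pi(\cC)}\,\big(1+O(n^{-1})\big).
\end{equation}
If $I$ is any arc of length $r\le L/2$, with ends $\xi$ and $\eta$, then
\begin{equation}\label{string}
e^{2\mu(\partial I)}\le C\Big(1+\frac r{\br\xi}\Big)^{1/4}\Big(1+\frac r{\br\eta}\Big)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ first be one interval of $r\le L/2$ sites. Since $d(x)^{-2}=\sum_{k\in\mathbb Z}(x+kL)^{-2}$,
\begin{align*}
8\Lambda&=2\sum_{j\ge1}\frac{\min(j,r)}{j^2}-\sum_{k\ne0}\sum_{x,y\in A}\frac1{(x-y+kL)^2}\\
&=2\ln r+2(1+\gamma)+\sum_{k\neq0}\ln\Big(1-\frac{r^2}{k^2L^2}\Big)+O(r^{-1}).
\end{align*}
Here we replaced the sums over $x,y$ by integrals. By the product formula for the sine, this equals $2\ln d(r)+2(1+\gamma)+O(r^{-1})$.

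In general, two sites are separated by $A$ if and only if an arc between them contains an odd number of cuts. The indicator of this event is the sum of $(-1)^{i+j+1}$ over those $i<j$ for which $I_{ij}$ separates the two sites. Hence $\Lambda(\cC)=\sum_{i<j}(-1)^{i+j+1}\Lambda(\{c_i,c_j\})$, and (\ref{Lam}) follows.

The symmetric difference of $A$ and $I_{ij}$ has the cuts $\cC_{ij}$. Therefore
\[
2\mu(\partial I_{ij})=\Lambda(\cC)+\Lambda(\{c_i,c_j\})-\Lambda(\cC_{ij}),
\]
which gives (\ref{Iij}).

Finally, the bonds in $\partial I$ that are longer than $1+r$ have bounded total mass. The shorter arc of any other bond in $\partial I$ contains an end of $I$, say $\xi$. It also contains a cut, so its length is at least $\dist(\xi,\cC)$. The bonds whose arc contains $\xi$ and whose cells are at distance $j$ have mass at most
\[
\frac{j+1}{8d(j)^2}=\frac1{8j}+O\Big(\frac1{j^2}+\frac j{L^2}\Big).
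\]
Summing over the possible values of $j$ gives at most $\frac18\ln(1+r/\br\xi)+C$. The same holds for $\eta$, and we obtain (\ref{string}).
\end{proof}

\section{Expansion around a Poisson process}\label{sec4}

\subsection{Diagrams}
Let $\pi$ be a partial matching of $S$. We call its pairs \emph{links}. For a link $g$, let $I_g$ be the shorter arc between its ends and $|g|$ the length of this arc. Let $E(g)=E(r)$, where $r$ is the distance between the cells of the two ends. By (\ref{Eas}), $|E(g)|\le C/(1+|g|)$. We claim that
\begin{equation}\label{pexp}
p(S)=\sum_\pi\sgn(\pi)\prod_{g\in\pi}E(g),\qquad
\sgn(\pi)=(-1)^{{\rm cr}(\pi)+\sum_{g\in\pi}u(g)},
\end{equation}
where ${\rm cr}(\pi)$ is the number of crossings between links, and $u(g)$ is the number of unmatched points on $I_g$.

To prove this, write each entry of the matrix above the diagonal as $1+E$ and expand the Pfaffian. An antisymmetric matrix of even order with all entries above the diagonal equal to $1$ has Pfaffian $1$. So the unmatched points may be paired consecutively, and the sign of the resulting perfect matching is $-1$ to the number of its crossings. This gives (\ref{pexp}). The number of unmatched points is even, so that $\sgn(\pi)$ does not change if an arc $I_g$ is replaced by its complement.

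Let $n$ be large, and set
\[
J=\lceil\ln^2n\rceil,\qquad R=J^{100}.
\]
The \emph{zone} of the cut $c_i$ is the arc $|\xi-c_i|<R$. A bond is \emph{central} if it has an endpoint in a zone. Let $\Om_0$ be the set of central bonds and $\Om_1=\Om\setminus\Om_0$. By (\ref{onept}) and (\ref{Lam}),
\[
\mu(\Om_0)\le C\ln R,\qquad \mu(\Om)\le C\ln n.
\]

A \emph{diagram} $\Ga$ consists of $a\ge0$ labelled bonds and two partial matchings $\pi_1,\pi_2$ of their endpoints, subject to two conditions:
\begin{itemize}
\item[(a)] every bond that is not central is touched by a link;
\item[(b)] the endpoints that lie in zones lie in distinct cells.
\end{itemize}
A link that occurs in both matchings is counted twice. Let $U$ be the set of points of $\T$ covered by an odd number of the arcs $I_g$. The weight of $\Ga$ is
\begin{equation}\label{W}
W(\Ga)=(-1)^a\sgn(\pi_1)\sgn(\pi_2)\prod_gE(g)\cdot e^{2\mu(\Om_1\cap\partial U)}.
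\end{equation}
We write $\int(\cdot)\,d\Ga$ for $\sum_a\frac1{a!}\int\sum_{\pi_1,\pi_2}(\cdot)\,d\mu^{a}$, taken over diagrams.

A link is \emph{inner} if both its ends lie in the same zone. It is a \emph{bridge} if its ends lie within $n/10$ of two different cuts. Otherwise it is \emph{outer}. An outer link has at least one end outside all the zones. For a link $g=\{\xi,\eta\}$, set
\[
\chi(g)=\begin{cases}(1+|g|)^{-1},&g\text{ inner},\\
(1+|g|)^{-3/4},&g\text{ outer},\\
n^{-1/2}\br\xi^{-1/4}\br\eta^{-1/4},&g\text{ a bridge}.\end{cases}
\]
Then, for a sufficiently large constant $H$,
\begin{equation}\label{maj}
|W(\Ga)|\le\widehat W(\Ga):=H^a\prod_g\chi(g).
\end{equation}
Indeed, there are at most $2a$ links, and $\partial U\subset\bigcup_g\partial I_g$. So it is enough to check that $|E(g)|e^{2\mu(\Om_1\cap\partial I_g)}\le C\chi(g)$. For an inner link, $\Om_1\cap\partial I_g$ is empty. For a bridge, $|g|$ is of order $n$, and we apply (\ref{string}).

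For an outer link we have $|g|\le C\max(\br\xi,\br\eta)$. This is clear if both ends lie within $n/10$ of the same cut. Otherwise one end is at distance at least $n/10$ from $\cC$, and we use $|g|\le\br\xi+\br\eta+Bn$. Hence one of the two factors in (\ref{string}) is bounded, and (\ref{maj}) follows.

\subsection{Bounds for the diagrams}
Let $q(\Ga)$ be the number of bridges. The \emph{size} $s(\Ga)$ is the largest of the numbers $1$, $\br e$, and $1+|g|$, where $e$ runs over the bonds and $g$ over the links that are not bridges.

\begin{lemma}\label{bound}
Fix $H\geq 1$ and $0<\ep<\frac14$. The following bounds hold for integrals over diagrams with $a\le2mJ$:
\[
\int_{q=0}s^{3/4-\ep}\,\widehat W\,d\Ga\le n^{o(1)},\qquad
\int_{q=1}s^{1/4-\ep}\,\widehat W\,d\Ga\le n^{-1/2+o(1)},\qquad
\int_{q\ge2}\widehat W\,d\Ga\le n^{-1+o(1)}.
\]
\end{lemma}

\begin{proof}
We first prove the bounds without the powers of $s$.

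\emph{Inner links.} Fix the bonds and the links that are not inner. By condition (b), the sum over the inner links of one matching is at most
\[
\prod_{\xi}\Big(1+\sum_{\eta\ne\xi}\frac1{1+|\xi-\eta|}\Big)\le(C\ln R)^{2a},
\]
where $\xi$ runs over the endpoints in zones and $\eta$ over those in the same zone as $\xi$. So we may drop the inner links, provided that we replace $H$ by $H_1=H(C\ln R)^4$.

Call a bond \emph{free} if none of the remaining links touches it. By condition (a), a free bond is central. The sum over the free bonds therefore gives a factor of at most
\[
e^{H_1\mu(\Om_0)}\le e^{C(\ln\ln n)^5}=n^{o(1)}.
\]

\emph{Other links.} Suppose that there are $v$ outer links and $q$ bridges. They touch at most $2(v+q)$ bonds. Each of these bonds has weighted mass at most $H_1\mu(\Om)\le J$, and each link can be attached to the labelled endpoints in at most $CJ^2$ ways. For large $n$, all these factors together amount to at most $J^{6(v+q)}$. Each bridge contributes at most $n^{-1/2}$.

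To gain from the outer links, we use the convolution bound
\begin{equation}\label{conv}
\int_\T\br\eta^{\theta-1}(1+|\xi-\eta|)^{-3/4}d\eta\le C\br\xi^{\theta-3/4},\qquad 0<\theta<\tfrac34 .
\end{equation}
Suppose that an outer link $g$ joins two different bonds. One of its ends satisfies $\br\xi\ge R$. By (\ref{onept}) and (\ref{conv}) with $\theta=\frac14$, the integral of $\chi(g)$ over the two bonds is at most
\[
C\int_{\br\xi\ge R}\br\xi^{-3/2}d\xi\le CR^{-1/2}\le J^{-49}.
\]
If $g$ joins the two endpoints of a single bond $e$, then $\br e\geq R$. In this case the integral is at most $R^{-1/2}\int\br e^{-1/4}d\mu\le CR^{-1/2}$, again by (\ref{onept}).

A bond is touched by at most four links, so a link shares a bond with at most six others. Hence we can select at least $v/7$ outer links no two of which touch the same bond. We integrate these independently and use $\chi\le1$ for the rest. This gains a factor $J^{-7v}$. The contribution of the diagrams with given $v$ and $q$ is thus at most
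\begin{equation}\label{vq}
n^{o(1)}J^{-v}\big(J^6n^{-1/2}\big)^q .
\end{equation}
Summing over $v$ and $q$ gives the three bounds without the powers of $s$.

\emph{The powers of $s$.} Let $\theta=\frac34-\ep$ if $q=0$, and $\theta=\frac14-\ep$ if $q=1$. We have
\[
s^\theta\le(3R)^\theta+\sum_{g\ \rm outer}(1+|g|)^\theta+\sum_e\br e^\theta .
\]
There are at most $CJ$ terms on the right, and we treat each in turn. The first is $n^{o(1)}$. For an outer link, $(1+|g|)^\theta\chi(g)\le1$, and we omit this link when making the selection above. For a bond $e$, there are three cases.
\begin{itemize}
\item If $e$ is free, we use $\int_{\Om_0}\br e^\theta d\mu\le CR^\theta$.
\item If $e$ is touched by an outer link $g$, then $\int\br e^\theta\chi(g)\,d\mu(e)\le C$, uniformly in the other bonds. This follows from (\ref{onept}) and (\ref{conv}), or from (\ref{onept}) alone if both ends of $g$ belong to $e$.
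\item Otherwise $e$ is touched by the bridge, at a point $\xi$, and $\theta<\frac14$. Then $\int\br e^\theta\br\xi^{-1/4}d\mu(e)\le C$ by (\ref{onept}). The factor $n^{-1/2}$ of the bridge is retained.
\end{itemize}
In the last two cases we integrate over $e$ first, and omit from the selection the links that touch $e$, of which there are at most four. In every case (\ref{vq}) is multiplied by at most a fixed power of $J$, which is $n^{o(1)}$.
\end{proof}

\subsection{Summation over the remaining bonds}
\begin{proposition}\label{expan}
As $n\to\infty$,
\begin{equation}\label{resum}
e^{\mu(\Om_1)}\Tr\rho_A^2=\int_{a\le J}W\,d\Ga+O(n^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
If the $2k$ points of $S$ lie in distinct cells, then (\ref{pexp}) gives
\[
|p(S)|\le\prod_{\xi\in S}\Big(1+\sum_{\eta\in S\setminus\{\xi\}}\frac C{1+|\xi-\eta|}\Big)\le\big(C\ln(2k+2)\big)^{2k}.
\]
Otherwise $p(S)=0$. So the $k$-th term of (\ref{series}) is at most $(C\ln n\,\ln^4(2k+2))^k/k!$ in absolute value, and the terms with $k>J$ have sum $O(e^{-J})$.

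In the terms with $k\le J$, we impose condition (b), which does not change the integrand. We then expand both factors $p(S)$ by (\ref{pexp}). Call a bond \emph{passive} if it is not central and no link touches it. The other bonds, together with the links, form a diagram with some $a\le J$.

Condition (b) does not involve the passive bonds. By the formula for $\sgn(\pi)$, a passive bond $e$ contributes the factor $+1$ if $e\in\partial U$ and $-1$ otherwise, including the sign in (\ref{series}). The sum over the passive bonds is therefore
\[
\sum_{j=0}^{J-a}\frac{\big(2\mu(\Om_1\cap\partial U)-\mu(\Om_1)\big)^j}{j!}
=e^{2\mu(\Om_1\cap\partial U)-\mu(\Om_1)}+O\big(2^{a-J}e^{2\mu(\Om)}\big).
\]
The exponential gives the integral in (\ref{resum}). The errors add up to at most
\[
2^{-J}n^C\Big(1+\int_{a\leq J}2^a\,\widehat W\,d\Ga\Big).
\]
By Lemma \ref{bound} with $2H$ in place of $H$, this is smaller than any power of $n$.
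\end{proof}

\section{Asymptotics for the purity}\label{sec5}

\subsection{Diagrams on the line}
Replace $\T$ by $\mathbb R$, with a single cut at $0$ and the zone $(-R,R)$. A bond is now a pair of points on opposite sides of $0$. Replace $d(r)$ by $|r|$ and $E$ by $E_\infty$, and denote the resulting measure by $\mu_\infty$. Diagrams, their sizes, and their weights are defined as before, with $I_g$ the interval between the ends of $g$. We call these diagrams \emph{closed}.

In an \emph{open} diagram, $\pi_1$ contains one additional link $g_0$, which joins an endpoint $\zeta$ to $+\infty$ and has $I_{g_0}=(\zeta,+\infty)$. This link counts in condition (a), in $\sgn(\pi_1)$, and in $U$, but not in the size. The weight of an open diagram is (\ref{W}) with $E(g_0)$ replaced by $(-1)^{\lfloor\zeta\rfloor}$, and with the exponential replaced by
\[
\exp\Big(2\int_{\Om_1}(\mathbf 1_{\partial U}-1)\,d\mu_\infty\Big).
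\]
This integral is finite, since $U$ differs from $(0,+\infty)$ by a bounded set.

Let $\kappa_n$ and $\kappa_n'$ be the integrals of the weights of the closed and of the open diagrams, respectively, subject to $a\le J$ and $s\le n/10$. Let $\lambda_n$ be the $\mu_\infty$-measure of the set of central bonds, so that $e^{\lambda_n}=n^{o(1)}$. These real numbers depend only on $n$. Set
\[
b_n=\kappa_n^2\,e^{2\lambda_n-(1+\gamma)/4}\geq 0,\qquad
h_n=\frac4{\pi^2}(\kappa_n')^2\,e^{(1+\gamma)/4-2\lambda_n}\geq0 .
\]

\subsection{Factorization over the cuts}
\begin{proposition}\label{fact}
Under the hypothesis of Theorem \ref{thm2}, for every $\ep>0$,
\begin{equation}\label{bn}
\frac{\Tr\rho_A^2}{\Pi(\cC)}=b_n^m+h_nb_n^{m-1}\sum_{i<j}(-1)^{c_j-c_i}d_{ij}^{-3/4}\frac{\Pi(\cC_{ij})}{\Pi(\cC)}+O(n^{-3/4+\ep}).
\end{equation}
\end{proposition}

\begin{proof}
Call a diagram on the ring \emph{local} if $s\le n/10$ and $q\le1$. By Lemma \ref{bound}, the other diagrams contribute $O(n^{-3/4+\ep})$ to (\ref{resum}).

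In a local diagram, both endpoints of each bond lie within $n/10$ of one cut. The bonds thus split into $2m$ clusters, and only the bridge, if there is one, joins different clusters. We may replace the restriction $a\le J$ by the restriction that each cluster has at most $J$ bonds. Indeed, the diagrams added in this way contribute at most $2^{-J}\int_{a\le 2mJ}2^a\widehat W\,d\Ga$, which is negligible.

\emph{Identification with diagrams on the line.} A local diagram with $q=0$ is the same as a collection of $2m$ closed diagrams, one at each cut. Let $W^*$ be the product of their weights.

Now suppose that there is a bridge between the clusters at $c_i$ and $c_j$, $i<j$. It belongs to $\pi_1$ or to $\pi_2$, and the two cases give equal contributions. Assume the first. As its arc we may take the one that runs in the positive direction from the cluster at $c_i$ to that at $c_j$, since this choice affects neither $\sgn(\pi_1)$ nor $\partial U$. Then the cluster at $c_i$ is an open diagram, the cluster at $c_j$ is the mirror image of an open diagram, and the other clusters are closed. In this case, let $W^*$ be the product of their weights multiplied by
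\begin{equation}\label{extra}
\frac2{\pi^2}\,e^{(1+\gamma)/2-4\lambda_n}\,(-1)^{c_j-c_i}\,d_{ij}^{-3/4}\,\frac{\Pi(\cC_{ij})}{\Pi(\cC)} .
\end{equation}

\emph{Comparison of the weights.} We compare $W^*d\mu_\infty^a$ with $W\,d\mu^a$ factor by factor.

The signs $\sgn(\pi_1)$ and $\sgn(\pi_2)$ factorize exactly over the clusters. A closed cluster covered by the arc of the bridge has an even number of points not matched by $\pi_1$, so it acquires no extra sign.

The density of each bond changes by a factor $1+O(s^2/n^2)$. By (\ref{Eas}), the same is true of $E(g)$ for each link other than the bridge.

Let the ends of the bridge be $c_i+\zeta$ and $c_j-\zeta'$. Their cells are $c_i+\lfloor\zeta\rfloor$ and $c_j-1-\lfloor\zeta'\rfloor$. Since $L$ is even, (\ref{Eas}) gives
\begin{equation}\label{Ebr}
E(g)=\frac2{\pi^2d_{ij}}(-1)^{c_j-c_i}(-1)^{\lfloor\zeta\rfloor}(-1)^{\lfloor\zeta'\rfloor}\big(1+O(s/n)\big).
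\end{equation}

It remains to compare the exponentials. Let $I$ be empty if $q=0$, and $I=I_{ij}$ if $q=1$. The symmetric difference $V$ of $U$ and $I$ lies within distance $s$ of the cuts. In
\[
\mu(\Om_1\cap\partial U)-\mu(\Om_1\cap\partial I)=\int_{\Om_1}(\mathbf 1_{\partial U}-\mathbf 1_{\partial I})\,d\mu ,
\]
only bonds with an endpoint in $V$ contribute. Those longer than $n/2$ have mass $O(s/n)$, both on the ring and on the line. Each of the others involves only one cut, and it belongs to $\partial I$ exactly when this cut is an end of $I$. For these bonds the densities of $\mu$ and $\mu_\infty$ differ by $O(L^{-2})$, which gives a further error $O(s/n)$. So twice the integral equals the sum of the exponents of the $2m$ diagrams on the line, up to $O(s/n)$.

The same argument, with the zones in place of $V$, shows that
\begin{equation}\label{zones}
\mu(\Om_0)=2m\lambda_n+O(R/n),\qquad \mu(\Om_0\cap\partial I_{ij})=2\lambda_n+O(R/n).
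\end{equation}
Combining (\ref{Ebr}), (\ref{zones}), and (\ref{Iij}), we obtain the factor (\ref{extra}).

Thus the ratio of $W^*d\mu_\infty^a$ to $W\,d\mu^a$ is a product of at most $3a+1$ factors, each of which is bounded and equal to $1+O(Rs/n)$. After increasing $H$,
\[
|W^*d\mu_\infty^a-W\,d\mu^a|\le\frac{Rs}n\,\widehat W\,d\mu^a .
\]
For local diagrams, $s/n\le(s/n)^\theta$ whenever $0\le\theta\le1$. By the first two bounds of Lemma \ref{bound}, replacing $W$ by $W^*$ changes the integral by $O(n^{-3/4+\ep})$.

\emph{Conclusion.} The integral of $W^*$ is a product over the clusters. Taking into account the two matchings that can contain the bridge, we obtain from (\ref{resum}) that
\begin{align*}
e^{\mu(\Om_1)}\Tr\rho_A^2=\kappa_n^{2m}
&+\frac4{\pi^2}e^{(1+\gamma)/2-4\lambda_n}(\kappa_n')^2\kappa_n^{2m-2}
\sum_{i<j}(-1)^{c_j-c_i}d_{ij}^{-3/4}\frac{\Pi(\cC_{ij})}{\Pi(\cC)}\\
&+O(n^{-3/4+\ep}).
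\end{align*}
Both sides are at most $n^{o(1)}$ in absolute value, by Lemma \ref{bound}. By (\ref{Lam}) and (\ref{zones}),
\[
e^{-\mu(\Om_1)}=\Pi(\cC)\,e^{2m\lambda_n-m(1+\gamma)/4}\big(1+O(R/n)\big).
\]
Multiplying these two formulas gives (\ref{bn}), since $\ep$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We may assume that $\ep<\frac14$. For one interval of length $\ell\le L/2$, formula (\ref{bn}) reads
\begin{equation}\label{single}
d(\ell)^{1/4}\Tr\rho_A^2=b_n+(-1)^\ell h_n\,d(\ell)^{-1/2}+O(n^{-3/4+\ep}),\qquad n\le\ell\le4n .
\end{equation}
Let $n\le n'\le2n$ and $L=8n$. For $\ell=2n$ and $\ell=2n+1$, formula (\ref{single}) applies with both $n$ and $n'$, and its left-hand side is the same in the two cases. The two resulting equations give
\[
b_n-b_{n'}=O(n^{-3/4+\ep}),\qquad h_n-h_{n'}=O(n^{-1/4+\ep}).
\]
Summing over dyadic ranges, we see that the limits $b=\lim b_n\ge0$ and $h=\lim h_n\ge0$ exist and are approached at these rates. The sum in (\ref{bn}) is $O(n^{-1/2})$, so (\ref{bn}) remains valid with $b$ and $h$ in place of $b_n$ and $h_n$.

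It remains to show that $b>0$. If $b=0$, then (\ref{single}) with $\ell=n$ gives $\Tr\rho_A^2=O(n^{-3/4})$. On the other hand, by (\ref{rho}), (\ref{Eas}), and (\ref{Lam}),
\[
\mathbb E\,N_A=\sum_{x\in A,\ y\notin A}\frac{G(y-x)^2}{4d(y-x)^2}=2\Lambda(\cC)+O(1)=\frac12\ln n+O(1).
\]
Theorem \ref{thm1} and Jensen's inequality then give
\[
\Tr\rho_A^2\ge2^{-\mathbb EN_A}\ge C^{-1}n^{-(\ln2)/2}.
\]
Since $(\ln2)/2<3/4$, this is a contradiction. Hence $b>0$, and (\ref{main}) holds with $f=h/b\ge0$. \qed

\end{document}
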